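# A short proof of the Mang–Weber theorem on non-hyperoctahedral categories of two-colored partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mang and Weber defined fourteen families of sets of two-colored partitions by conditions on block sizes, colors and crossings, and proved that all these sets are non-hyperoctahedral categories. We give a short proof from the definitions that treats all fourteen families at once. Each point has a height that depends only on its own row. In terms of heights, the coloring conditions say that the "type" of any two points of a block lies in a fixed subgroup of $\mathbb Z\times\{\pm1\}$. Closure under composition follows by multiplying types along a shortest path and counting crossings modulo 2.

## 1. Previous work and what is new

Categories of partitions were introduced by Banica and Speicher [BS] to construct compact quantum groups. In the two-colored setting, Tarrago and Weber [TW] classified the noncrossing categories and those of the group case. Gromada [G] classified the globally colorized ones, and Mang and Weber [MW1, MW2] those made of pair partitions with neutral blocks.

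The subject of this note is the main theorem of Mang and Weber's paper [MW3, Theorem 6.16], stated below as Theorem 1. Their proof is the only earlier proof of the full statement that I know. The sequel [MW4] addresses the converse question of which parameter values can occur.

The proof in [MW3] uses twelve lemmas. It replaces the category axioms by an equivalent system based on rotations, verticolor reflection and erasing turns, and studies six statistics under these operations. It then establishes eight auxiliary categories or families of categories, with case analyses for erasing. Finally, it writes each of the fourteen families as an intersection of auxiliary ones.

**What is new is the proof.** We check the original axioms, once, under four hypotheses that all fourteen families satisfy (Theorem 2). We need no alternative axioms, rotations, erasing or auxiliary categories. They are replaced by two elementary identities, (1) and (2) below, which express color distance and crossing through quantities computed *within each row*. Such quantities suit composition, because two composable partitions agree on the row they share. The proof uses no result from the literature.

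Some ingredients have precursors. Additivity of the color distance, and a formula for it with half weights, appear in [MW3, Lemma 3.1] and its proof. Heights are similar in spirit to the alternating labels used for uncolored partitions, for example in [W]. Following a string through a composition is standard, and is used for neutral pairs in [MW1]. Identity (2) is a combinatorial form of the classical intersection number modulo 2.

## 2. Definitions and statement

Write $\mathbb N=\{1,2,\dots\}$ and $\pm S=S\cup(-S)$. We identify the color white with $1$ and black with $-1$.

**Partitions.** A *partition* $p$ consists of an upper and a lower row of finitely many colored points, together with a decomposition of the set of all points into nonempty *blocks*. The *sign* (or normalized color) $\sigma_p(a)$ is the color of $a$ if $a$ is a lower point, and minus its color if $a$ is an upper point. Put $\sigma_p(S)=\sum_{a\in S}\sigma_p(a)$. The sum of all signs is
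$$\Sigma(p)=(\text{sum of the lower colors})-(\text{sum of the upper colors}).$$

The points are cyclically ordered by reading the upper row from right to left and then the lower row from left to right. For $a\ne b$, let $]a,b[$ be the open arc from $a$ to $b$. The *color distance* is
$$\delta_p(a,b)=\tfrac12\sigma_p(a)+\sigma_p(\,]a,b[\,)+\tfrac12\sigma_p(b).$$
As in [MW3], this equals $\sigma_p(\,]a,b[\,)$ if the two signs differ and $\sigma_p(\,]a,b]\,)$ if they agree.

A *chord* is a pair $(a,b)$ of distinct points of one block. It is *consecutive* if $]a,b[$ contains no point of that block. Chords $(a,b)$ and $(c,d)$ of different blocks *cross* if exactly one of $c,d$ lies in $]a,b[$. Two different blocks *cross* if they have crossing chords.

**Operations.** The tensor product $p\otimes q$ places $q$ to the right of $p$. The involution $p^*$ exchanges the two rows.

The composition $pq$ is defined when the upper row of $p$ and the lower row of $q$ have the same sequence of colors. Place $q$ above $p$ and identify these two rows. This gives a *middle* row and two *outer* rows. Let $\Gamma$ be the multigraph on the points of all three rows that has one *$p$-edge* for each unordered chord of $p$ and one *$q$-edge* for each unordered chord of $q$. The rows of $pq$ are the outer rows. Two outer points lie in the same block of $pq$ exactly when they are connected in $\Gamma$.

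**Categories.** A *category* is a set of partitions that is closed under these three operations and contains the following *base partitions*:

- the empty partition;
- the two partitions consisting of one upper and one lower point of the same color, in one block;
- the two partitions consisting of two lower points of opposite colors, in one block.

A category is *non-hyperoctahedral* if it contains the partition consisting of two lower singletons colored $1,-1$, or does not contain the partition consisting of one lower block colored $1,-1,1,-1$.

**The sets $\mathcal R$.** For $f,v,s,l,k,x\subseteq\mathbb Z$, let $\mathcal R(f,v,s,l,k,x)$ be the set of partitions $p$ that satisfy the following conditions.

- **(F)** $|B|\in f$ for every block $B$.
- **(V)** $\sigma_p(B)\in v$ for every block $B$.
- **(S)** $\Sigma(p)\in s$.
- **(LK)** For every consecutive chord $(a,b)$, the distance $\delta_p(a,b)$ lies in $l$ if $\sigma_p(a)=\sigma_p(b)$, and in $k$ otherwise.
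- **(X)** $\delta_p(a,c)\in x$ whenever $a$ and $c$ lie in crossing blocks.

**Theorem 1 (Mang–Weber).** *Let $u\in\{0\}\cup\mathbb N$, $m\in\mathbb N$, $D\subseteq\{0,\dots,\lfloor m/2\rfloor\}$ and $E\subseteq\{0\}\cup\mathbb N$, and let $N$ be a subsemigroup of $(\mathbb N,+)$. For each line of the following table, $\mathcal R(f,v,s,l,k,x)$ is a non-hyperoctahedral category.*

| $f$ | $v$ | $s$ | $l$ | $k$ | $x$ |
|---|---|---|---|---|---|
| $\{2\}$ | $\pm\{0,2\}$ | $2um\mathbb Z$ | $m\mathbb Z$ | $m\mathbb Z$ | $\mathbb Z$ |
| $\{2\}$ | $\pm\{0,2\}$ | $2um\mathbb Z$ | $m+2m\mathbb Z$ | $2m\mathbb Z$ | $\mathbb Z$ |
| $\{2\}$ | $\pm\{0,2\}$ | $2um\mathbb Z$ | $m+2m\mathbb Z$ | $2m\mathbb Z$ | $\mathbb Z\setminus m\mathbb Z$ |
| $\{2\}$ | $\{0\}$ | $\{0\}$ | $\emptyset$ | $m\mathbb Z$ | $\mathbb Z$ |
| $\{2\}$ | $\pm\{0,2\}$ | $\{0\}$ | $\{0\}$ | $\{0\}$ | $\mathbb Z\setminus\pm N$ |
| $\{2\}$ | $\{0\}$ | $\{0\}$ | $\emptyset$ | $\{0\}$ | $\mathbb Z\setminus\pm N$ |
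| $\{2\}$ | $\{0\}$ | $\{0\}$ | $\emptyset$ | $\{0\}$ | $\mathbb Z\setminus(\{0\}\cup\pm N)$ |
| $\{1,2\}$ | $\pm\{0,1,2\}$ | $um\mathbb Z$ | $m\mathbb Z$ | $m\mathbb Z$ | $\mathbb Z\setminus(\pm D+m\mathbb Z)$ |
| $\{1,2\}$ | $\pm\{0,1,2\}$ | $2um\mathbb Z$ | $m+2m\mathbb Z$ | $2m\mathbb Z$ | $\mathbb Z\setminus(\pm D+m\mathbb Z)$ |
| $\{1,2\}$ | $\pm\{0,1\}$ | $um\mathbb Z$ | $\emptyset$ | $m\mathbb Z$ | $\mathbb Z\setminus(\pm D+m\mathbb Z)$ |
| $\{1,2\}$ | $\pm\{0,1,2\}$ | $\{0\}$ | $\{0\}$ | $\{0\}$ | $\mathbb Z\setminus\pm E$ |
| $\{1,2\}$ | $\pm\{0,1\}$ | $\{0\}$ | $\emptyset$ | $\{0\}$ | $\mathbb Z\setminus\pm E$ |
| $\mathbb N$ | $\mathbb Z$ | $um\mathbb Z$ | $m\mathbb Z$ | $m\mathbb Z$ | $\mathbb Z\setminus(\pm D+m\mathbb Z)$ |
| $\mathbb N$ | $\mathbb Z$ | $\{0\}$ | $\{0\}$ | $\{0\}$ | $\mathbb Z\setminus\pm E$ |

We prove it in the following uniform form. The group law on $\mathbb Z\times\{\pm1\}$ is $(n,\varepsilon)(n',\varepsilon')=(n+n',\varepsilon\varepsilon')$.

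**Theorem 2.** *Suppose that*

- **(a)** *$G=(k\times\{1\})\cup(l\times\{-1\})$ is a subgroup of $\mathbb Z\times\{\pm1\}$, so that $k$ and $H=k\cup l$ are subgroups of $\mathbb Z$;*
- **(b)** *$s$ is a subgroup of $k$;*
- **(c)** *$x+H=x$;*
- **(d)** *either $f$ is $\{2\}$ or $\{1,2\}$, or else $f=\mathbb N$ and $l=k$.*

*Then $\mathcal R=\mathcal R(f,\mathbb Z,s,l,k,x)$ is a non-hyperoctahedral category.*

**Theorem 2 implies Theorem 1.** In each line of the table, $G$ is $k\times\{1\}$, or $k\times\{\pm1\}$, or the cyclic group generated by $(m,-1)$. So (a) holds, with $H=m\mathbb Z$ or $H=\{0\}$, and (b)–(d) can be read off.

Condition (V) is redundant in every line. Indeed, $v$ contains every sign sum that a block with size in $f$ can have, except that $\pm2$ is omitted when $l=\emptyset$. In that case (LK) already forbids a block consisting of two points of equal sign. ∎

## 3. Proof of Theorem 2

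### Step 1. Distances from heights

In a row with colors $c_1,\dots,c_n$ from left to right, give the $i$-th point the *height*
$$h=c_1+\dots+c_{i-1}+\tfrac12c_i .$$
The same rule applies to upper and lower rows. For distinct points $a,b$ of any partition $p$,
$$\delta_p(a,b)\equiv h(b)-h(a)\pmod{\Sigma(p)}, \tag{1}$$
where congruence modulo $0$ means equality.

To see this, list the points as $a_1,a_2,\dots$, first the upper row from right to left and then the lower row from left to right. If $U$ is the sum of the upper colors, then in both rows
$$h(a_i)=U+\sigma_p(a_1)+\dots+\sigma_p(a_{i-1})+\tfrac12\sigma_p(a_i).$$
For $i<j$ this gives $\delta_p(a_i,a_j)=h(a_j)-h(a_i)$. Since $\delta_p(a_j,a_i)=\Sigma(p)-\delta_p(a_i,a_j)$, identity (1) follows.

Define the *type* of a chord by
$$t_p(a,b)=\bigl(h(b)-h(a),\,-\sigma_p(a)\sigma_p(b)\bigr)\in\mathbb Z\times\{\pm1\}.$$
Then $p\in\mathcal R$ if and only if $p$ satisfies (F), (S) and the following two conditions.

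- **(T)** Every chord has its type in $G$.
- **(X′)** $h(c)-h(a)\in x$ whenever $a$ and $c$ lie in crossing blocks.

Indeed, assume (F) and (S). By (a)–(c), each of $k,l,x$ is invariant under translation by $\Sigma(p)$. So (1) turns (X) into (X′), and turns (LK) into (T) for consecutive chords. If $f\neq\mathbb N$, all chords are consecutive. If $f=\mathbb N$, then $G=k\times\{\pm1\}$. In that case (T) says that $h$ is constant modulo $k$ on each block, whether it is imposed on all chords or only on consecutive ones.

### Step 2. Crossings from a bilinear form

Put $\langle a,c\rangle=1$ if $a$ and $c$ are in the same row and $a$ is to the left of $c$, and $\langle a,c\rangle=0$ otherwise. Extend this bilinearly to formal sums of points over $\mathbb F_2$. For chords of different blocks of any partition,
$$(a,b)\text{ crosses }(c,d)\iff\langle a+b,\;c+d\rangle=1. \tag{2}$$

To see this, let $z\ne a,b$ be a point. If $a,b$ are in the same row, then $\langle a+b,z\rangle=1$ exactly when $z$ lies between them in that row. If they are in different rows, then $\langle a+b,z\rangle=1$ exactly when $z$ lies to the right of whichever of them is in its row. In both cases $z\mapsto\langle a+b,z\rangle$ is the indicator function of one of the two arcs between $a$ and $b$. This proves (2).

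### Step 3. Everything except composition

*Base partitions.* The empty partition lies in $\mathcal R$. Each of the other four has $\Sigma=0$ and a single block, of size $2$, whose chords have type $(0,1)$. So it lies in $\mathcal R$.

*Involution.* Exchanging the rows negates all signs and $\Sigma$. It preserves block sizes, heights, types and crossings. So it preserves $\mathcal R$.

*Tensor product.* Let $p,q\in\mathcal R$. Then $\Sigma(p\otimes q)=\Sigma(p)+\Sigma(q)\in s$. The two factors occupy complementary arcs, so the blocks and crossings of $p\otimes q$ are those of $p$ and those of $q$. All signs and the heights of $p$ are unchanged. The heights in the two rows of $q$ are shifted by two constants whose difference is $\Sigma(p)\in k$. Thus height differences within either factor are unchanged modulo $k$. Hence (T) and (X′) persist, and $p\otimes q\in\mathcal R$.

*The non-hyperoctahedral condition.* If $f\ne\mathbb N$, no member of $\mathcal R$ has a block of size four. If $f=\mathbb N$, the partition consisting of two lower singletons colored $1,-1$ lies in $\mathcal R$, since it has $\Sigma=0$ and no chords.

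### Step 4. Composition

Let $p,q\in\mathcal R$ be composable, with multigraph $\Gamma$ as in Section 2. Heights depend only on the row, so every vertex of $\Gamma$ has a well-defined height. A middle vertex has opposite signs in $p$ and $q$, while an outer vertex keeps its sign in $pq$. We check the four conditions for $pq$.

**(S).** The signs of the middle row cancel, so $\Sigma(pq)=\Sigma(p)+\Sigma(q)\in s$.

**(F).** There is nothing to prove if $f=\mathbb N$. Otherwise, outer vertices have degree at most $1$ and middle vertices have degree at most $2$. A component containing an outer vertex is therefore a path, possibly a single point, and has outer vertices only at its ends. So the blocks of $pq$ have at most two points. If $f=\{2\}$, the degrees are exactly $1$ and $2$. Such a path then has two distinct ends, both outer, so every block has exactly two points.

**(T).** Let $(a,b)$ be a chord of $pq$, and take a shortest path from $a$ to $b$ in $\Gamma$, say with $n$ edges. It alternates between $p$-edges and $q$-edges, since two successive edges from the same partition could be replaced by one. So its $n-1$ inner vertices lie in the middle row.

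Multiply the types of the $n$ edges, each directed along the path and taken in its own partition. The height differences telescope. Each inner vertex $z$ contributes the factor $\sigma_p(z)\sigma_q(z)=-1$. The product is therefore
$$\bigl(h(b)-h(a),\ (-1)^n(-1)^{n-1}\sigma_{pq}(a)\sigma_{pq}(b)\bigr)=t_{pq}(a,b).$$
All factors lie in the group $G$, so $t_{pq}(a,b)\in G$.

**(X′).** Let two blocks of $pq$ have crossing chords $(a,b)$ and $(c,d)$. Choose paths in $\Gamma$ from $a$ to $b$ and from $c$ to $d$. They lie in different components.

Regard each edge as the sum of its two endpoints over $\mathbb F_2$. Let $A_p$ be the sum of the $p$-edges of the first path and $A_q$ the sum of its $q$-edges. Define $C_p,C_q$ in the same way for the second path. Then
$$A_p+A_q=a+b,\qquad C_p+C_q=c+d.$$
Thus $A_p$ and $A_q$ agree on the middle row, while the lower part of $A_p$ and the upper part of $A_q$ are those of $a+b$. The same holds for $C_p$, $C_q$ and $c+d$. The form $\langle\cdot,\cdot\rangle$ is a sum of contributions from the separate rows, so
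$$\langle A_p,C_p\rangle+\langle A_q,C_q\rangle=\langle a+b,\;c+d\rangle=1.$$
The first equality holds because the middle row is counted twice on the left. The second is (2) for $pq$.

By bilinearity and (2), some edge of the first path crosses some edge of the second, either in $p$ or in $q$. Let $a'$ be an endpoint of the former and $c'$ an endpoint of the latter. Then $h(c')-h(a')\in x$, by (X′) for that partition. By (T) for $p$ and $q$, the height is constant modulo $H$ on each component of $\Gamma$. So for every point $y$ in the block of $a$ and every point $z$ in the block of $c$,
$$h(z)-h(y)\in h(c')-h(a')+H\subseteq x+H=x .$$

Hence $pq\in\mathcal R$. This proves Theorem 2, and with it Theorem 1. ∎
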